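\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\aaa}{{\mathfrak a}}
\newcommand{\qq}{{\mathfrak q}}
\newcommand{\nn}{{\mathfrak n}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Sym}{Sym}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remarks}[lemma]{Remarks}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Caustics determine hypersurface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The caustic of a versal unfolding of an isolated hypersurface singularity
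is the set of parameters with a degenerate critical point. It is proved
that the caustic, as a germ of a reduced complex space, determines the
singularity up to stable contact equivalence. For plane curve
singularities and for semiquasihomogeneous singularities in any number of
variables it is a complete invariant of stable right-left equivalence.
The proof combines Kostant's theorem on Lie algebra cohomology with a
division theorem of Brian\c{c}on--Skoda type.
\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

Let $f:(\C^n,0)\to(\C,0)$ be a holomorphic function germ with an isolated
degenerate critical point, and let $F(x,t)$ be a versal unfolding of it
with base $B$. The critical points of the functions $F(\cdot,t)$ form a
manifold $C$. The projection $\pi:C\to B$ is a stable Lagrange map, and
every stable germ of a Lagrange map with a critical point arises in this
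way \cite{AGV}. The set $\KK\subset B$ of critical values of $\pi$ is the
{\it caustic}. The subject of this paper is the question whether the
singularity can be recovered from $\KK$.

\medskip
For the discriminant, the set of parameters with critical value $0$, the
corresponding question has a classical answer. By a theorem of
Wirthm\"uller \cite{Wi} the discriminant determines the hypersurface germ
$(f^{-1}(0),0)$ up to stabilization. The discriminant is a wave front, and
a front carries its Legendre manifold with it, as the closure of its set
of tangent hyperplanes.

A caustic has no such lift to a cotangent bundle. It is well known that
Lagrange maps with isomorphic caustics need not be equivalent; see
\cite{Iz} for a discussion of this difference between the two theories.
The critical values of the functions $F(\cdot,t)$ do not enter the
definition of $\KK$, and $f$ and $\varphi\circ f$ have the same caustic for
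every automorphism $\varphi$ of $(\C,0)$.

The closest earlier results are those of du Plessis, Gaffney and Wilson
\cite{PGW} on map germs which are determined by their sets of critical
values. Their method recovers from $\KK$ the map $\pi$ without its Lagrange
structure, and with it the Jacobi algebra $Q_f$ of $f$. If $f$ is
quasihomogeneous, this suffices, by the theorem of Mather and Yau
\cite{MY}. In general it does not: infinitely many nonisomorphic
hypersurface germs can have the same Jacobi algebra (Example 6.2). We know
of no earlier answer in the general case. We will prove the following
(Theorem 6.1).

\smallskip
{\it If two isolated hypersurface singularities have isomorphic caustics,
then they are stably contact equivalent.}

\smallskip
So the caustic always contains as much information on the singularity as
the discriminant. It can contain more (Example 7.3). The best possible
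conclusion would be right-left equivalence, and we obtain it for two large
classes (Theorem 7.2).

\smallskip
{\it Let $f$ be semiquasihomogeneous or of corank at most $2$. Another
singularity has the same caustic as $f$ if and only if it is stably
right-left equivalent to $f$.}

\smallskip
Whether this sharper statement holds for all singularities is not decided
here.

\medskip
The information which is lost in passing from the Lagrange map to the map
$\pi$ is the generating function $u=F|_C$. It lies in the ring
\[
\RR=\{G\in\OO_C\ |\ dG\in\OO_C\cdot\pi^*\Omega^1_B\},
\]
which depends only on $\pi$. This ring is usually larger than $\OO_B[u]$.
The central result (Theorem 5.3) is that nevertheless all its elements are
constant on the Tjurina algebra $Q_f/fQ_f$. Therefore the ideal $fQ_f$ can
be read off from $\pi$.

The proof has two steps. First, an element of $\RR$ is extended from $C$ to
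a function $\Phi$ whose derivative with respect to $x$ is as small as
possible. Because of the versality, the obstructions lie in the cohomology
of the translations of $\C^n$, acting on the functions on the space of
quadratic polynomials. Kostant's theorem shows that they are multiples of
large minors of the bordered Hessian matrix of $F$. Second, on the
hypersurface $f^{-1}(0)$ these minors are just small enough for a
Brian\c{c}on--Skoda argument.

\medskip
Chapters 1 and 2 fix the notation and recover $\pi$ from $\KK$. The
extension $\Phi$ is constructed in chapters 3 and 4 and estimated in
chapter 5. The two reconstruction theorems are proved in chapters 6 and 7.

\section{Critical space and caustic}

All spaces and maps are holomorphic germs at $0$. We write $\mm$ for the
maximal ideal of $\OO=\C\{x_1,...,x_n\}$, $J_f$ for the ideal of the
partial derivatives of $f$, and $Q_f=\OO/J_f$. The class of $f$ in $Q_f$ is
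$[f]$.

Two germs $f,f'\in\OO$ are {\it right}, {\it right-left} or {\it contact
equivalent} if after a change of coordinates $f'$ equals $f$,
$\varphi\circ f$ for an automorphism $\varphi$ of $(\C,0)$, or $f$ times a
unit, respectively. They are {\it stably} equivalent if they become
equivalent after the addition of squares of new variables.

An unfolding $F$ of $f$ over $B=(\C^l,0)$ is called {\it versal} here if
$1$ and the germs $\partial F/\partial t_i|_{t=0}$ span $Q_f$. Two versal
unfoldings with the same number of parameters are isomorphic up to the
addition of a function of $t$ \cite{AGV}. Adding squares of new variables
changes neither the critical space nor the caustic. So we will always
suppose that $f\in\mm^3$, $n\geq1$, and
\begin{equation}
F=f+\sum_{i=1}^l t_im_i,\qquad
m_i=x_i\ \ (i\leq n),\qquad m_i\in\mm^2\ \ (i>n),
\end{equation}
where $m_1,...,m_l$ span $\mm/J_f$. Then $n$ is the corank. Put
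\[
p_i=\frac{\partial F}{\partial x_i},\qquad
H_{ij}=\frac{\partial^2F}{\partial x_i\partial x_j}.
\]
The critical space $C=\{p_1=...=p_n=0\}$ is smooth with coordinates
$x,t_{n+1},...,t_l$. The projection $\pi:C\to B$ is finite, its fiber over
$0$ has the ring $\OO_C/\mm_B\OO_C=Q_f$, and $\det d\pi=\pm\det H$. Let
$\Sigma\subset C$ be the subspace defined by $\det H$. The {\it caustic} is
$\KK=\pi(\Sigma)$ with the reduced structure. A general reference for these
objects is \cite{He}(chapters 9 and 16).

We add a coordinate $y$ for the critical value and put
\begin{equation}
X=(\C^n\times\C\times B,0),\qquad z=F(x,t)-y,\qquad
I=(z,p_1,...,p_n)\subset\OO_X.
\end{equation}
The zero set of $I$ is the graph of $u=F|_C$. We identify it with $C$, so
that $\OO_C=\OO_X/I$.

\begin{lemma}
The functions $z$, $p_i$ and $H_{ij}$ $(i\leq j)$ are part of a coordinate
system on $X$.
\end{lemma}

{\bf Proof:}
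These functions form the 2-jet of $F-y$ with respect to $x$. Their
differential at $0$ maps a tangent vector $(\xi,\eta,\tau)$ to the class of
\[
\sum\xi_i\frac{\partial f}{\partial x_i}-\eta+\sum\tau_im_i
\]
in $\OO/\mm^3$. It is surjective because $1,m_1,...,m_l$ span $\OO/J_f$ and
$\mm J_f\subset\mm^3$. \hfill$\qed$

\begin{lemma}
$\Sigma$ is reduced and normal, and $\pi:\Sigma\to\KK$ is the
normalization of the hypersurface $\KK$.
\end{lemma}

{\bf Proof:}
In the space of symmetric matrices the hypersurface $\{\det=0\}$ is reduced
and smooth in codimension 1, hence normal. By Lemma 1.1, $\Sigma$ is its
product with a smooth germ. It remains to see that the finite map
$\Sigma\to\KK$ has degree 1.

Otherwise a generic point $t\in\KK$ has two preimages $c_1,c_2$ at which
this map is a local isomorphism. Choose $0\neq v_k\in\ker H(c_k)$ and let
$\lambda_k$ be the derivative with respect to $x$ at $c_k$ in the direction
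$v_k$. It kills the ideal $(p_1,...,p_n)$ and the constants. So
$\lambda_1,\lambda_2$ are linearly independent linear forms on the ring of
the fiber $\pi^{-1}(t)$. By the lemma of Nakayama this ring is spanned by
$1,m_1,...,m_l$. Hence the two linear forms
$\tau\mapsto\lambda_k(\sum\tau_im_i)$ on $T_tB$ are linearly independent.

On the other hand, a tangent vector $(\xi,\tau)$ of $C$ at $c_k$ satisfies
$H\xi+\nabla_x\sum\tau_im_i=0$. Pairing this with $v_k$ shows that both
linear forms vanish on the hyperplane $T_t\KK$, a contradiction.
\hfill$\qed$

\begin{definition}
$\RR\subset\OO_C$ is the ring of functions $G$ with
$dG\in\sum_i\OO_C\,dt_i$. Its image in $Q_f$ is denoted by $\RR(0)$.
\end{definition}

This ring is the ramification module of $\pi$, which was studied by
Ishikawa \cite{Is} and Mond \cite{Mo}. It contains $\OO_B$, and it contains
$u$ because of $du=\sum m_i\,dt_i$. Therefore
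\begin{equation}
[f]\in\RR(0).
\end{equation}

\section{From the caustic to the critical space}

The next result and its proof by a homotopy are in essence due to
du Plessis, Gaffney and Wilson \cite{PGW}. We include the argument in the
form needed here.

\begin{proposition}
Let $\pi:C\to B$ and $\pi':C'\to B'$ belong to versal unfoldings of $f$ and
$f'$, and suppose $(\KK,0)\cong(\KK',0)$. Then there are isomorphisms
$\psi:B\to B'$ and $\chi:C\to C'$ with $\pi'\circ\chi=\psi\circ\pi$.
They induce an isomorphism of algebras $\chi^*:Q_{f'}\to Q_f$ which maps
$\RR'(0)$ onto $\RR(0)$.
\end{proposition}

{\bf Proof:}
The four smooth germs have the same dimension $l$. An isomorphism between
two subgerms of $(\C^l,0)$ extends to an automorphism of $(\C^l,0)$. We
apply this first to $\KK\cong\KK'$ and then to the induced isomorphism
$\Sigma\cong\Sigma'$ of the normalizations. So we may suppose $B=B'$,
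$C=C'$, $\Sigma=\Sigma'$ and $\pi=\pi'$ on $\Sigma$. In coordinates,
$h=\det d\pi$ and $\det d\pi'$ are reduced equations of $\Sigma$, and
\[
\pi'=\pi+h\cdot w\qquad\mbox{with }w\in\OO_C^{\,l}.
\]
At a generic point of $\Sigma$ the images of $d\pi$ and of
$d\pi'=d\pi+w\,dh$ are both equal to the tangent space of $\KK$. Hence $w$
lies there in the image of $d\pi$, and $\adj(d\pi)\,w$ vanishes on
$\Sigma$. Thus $\xi=h^{-1}\adj(d\pi)\,w$ is holomorphic, and $w=d\pi(\xi)$.

For $s\in\C$ put $\pi_s=\pi+shw$. With the holomorphic matrix
$L=\xi\,dh+\adj(d\pi)\,dw$ one has $d\pi_s=d\pi\cdot(1+sL)$. The matrix
$1+sL(0)$ is invertible for $s=0$ and for $s=1$, hence along a suitable
path from $0$ to $1$. Along this path
\[
\frac{\partial\pi_s}{\partial s}=d\pi_s(\eta_s),\qquad
\eta_s=h\cdot(1+sL)^{-1}\xi .
\]
The vector fields $\eta_s$ vanish at $0$. The flow of $-\eta_s$ gives
automorphisms $\chi_s$ of $C$ with $\pi_s\circ\chi_s=\pi$. Take
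$\chi=\chi_1$. The last statement holds because $Q_f$ and $\RR$ are defined
in terms of $\pi$. \hfill$\qed$

\section{Translations of the generic quadratic polynomial}

In this chapter $z$, $p_i$ and $H_{ij}=H_{ji}$ $(1\leq i,j\leq n)$ are
indeterminates, and $S=\C[z,p,H]$. We give $z$, $p_i$, $H_{ij}$ the
{\it levels} $2,1,0$ and denote by $S_k$ the part of level $k$. Let
$\aaa_r\subset S$ be the ideal of the $r\times r$-minors of the matrix
\[
\widehat H=\begin{pmatrix}2z&p^T\\ p&H\end{pmatrix},
\]
whose rows and columns are numbered $0,1,...,n$. Each minor is homogeneous.
Its level is $0$, $1$ or $2$, namely the number of times that $0$ occurs
among its row and column indices.

The derivations
\begin{equation}
D_i=p_i\frac{\partial}{\partial z}
+\sum_jH_{ij}\frac{\partial}{\partial p_j},\qquad i=1,...,n,
\end{equation}
commute, are $\C[H]$-linear, lower the level by 1 and preserve $\aaa_r$.
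Let $\Lambda^\bullet$ be the exterior algebra in $dx_1,...,dx_n$ and
$D=\sum dx_i\wedge D_i$.

\begin{lemma}
The sequence
\[
M_{k+1}\stackrel{D}{\longrightarrow}M_k\otimes\Lambda^1
\stackrel{D}{\longrightarrow}M_{k-1}\otimes\Lambda^2
\]
is exact in the following two cases.
\begin{list}{}{}
\item[a)] $M=S$ and $k=1$.
\item[b)] $M=S/\aaa_r$ with $1\leq r\leq n$, and $k\geq1$.
\end{list}
\end{lemma}

{\bf Proof:}
Let $V$ have the ordered basis $e_1,...,e_n,e_0$. Identify $S$ with
$\Sym(\Sym^2V)$ by $\widehat H_{ab}=e_ae_b$. The level is the degree in
$e_0$, and $D_i$ is the action of the element of $\mathfrak{gl}(V)$ which
maps $e_0$ to $e_i$ and kills $e_1,...,e_n$. These elements span the
nilradical $\nn$ of a parabolic subalgebra with Levi group
$GL_n\times GL_1$, and $(M\otimes\Lambda^\bullet,D)$ is the standard
complex for the cohomology $H^\bullet(\nn,M)$.

Let $V_\nu$ be the irreducible representation of $GL(V)$ with highest
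weight $\nu_1\geq...\geq\nu_{n+1}\geq0$. By Kostant's theorem
\cite{Ko}(Theorem 5.14), $H^1(\nn,V_\nu)$ is the irreducible
$GL_n\times GL_1$-module with highest weight
\[
(\nu_1,...,\nu_{n-1},\nu_{n+1}-1;\ \nu_n+1).
\]
The factor $GL_1$ acts on $M_k\otimes\Lambda^1$ with weight $k+1$. So a
summand $V_\nu$ of $M$ contributes to $H^1$ only in the level $k=\nu_n$.

Now $S$ is the direct sum of the $V_\nu$ for which all $\nu_i$ are even,
and $\aaa_r$ is the sum of those among them with $\nu_r>0$ \cite{Ab}. In
case a) $\nu_n$ is even, in case b) $\nu_n=0$. In both cases
$\nu_n\neq k$. \hfill$\qed$

\section{Extension from the critical space}

We return to the situation of chapter 1 and choose coordinates $(z,p,H,s)$
on $X$ (Lemma 1.1). Then $S\subset\OO_X$. Every $g\in\OO_X$ has an
expansion $g=\sum_kg_k$ with respect to the level, where
\[
g_k\in\C\{H,s\}\otimes_{\C[H]}S_k .
\]
Let $W^k\subset\OO_X$ be the ideal generated by the monomials in $z,p$ of
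level $\geq k$; so $W^1=I$. The ideals $\aaa_r\OO_X$ contain with $g$ all
its components $g_k$. The ring $\C\{H,s\}$ is flat over $\C[H]$. Therefore
Lemma 3.1 holds with coefficients in $\C\{H,s\}$.

We put $\Omega^\bullet=\OO_X\otimes\Lambda^\bullet$ and denote by $d_x$ the
exterior derivative with respect to $x$, with $y$ and $t$ fixed. The vector
field $\partial/\partial x_i$ takes the same values on $z$ and $p_j$ as
$D_i$. Hence the difference of the two fields preserves the ideals $W^k$,
and
\begin{equation}
d_x\omega\equiv D\omega_k\ \bmod W^k\Omega^\bullet
\qquad\mbox{for }\omega\in W^k\Omega^\bullet .
\end{equation}
The derivative of an $r\times r$-minor is a combination of minors of size
$r-1$, so
\begin{equation}
d_x(\aaa_r\Omega^\bullet)\subset\aaa_{r-1}\Omega^\bullet .
\end{equation}
An {\it extension} of $G\in\OO_C=\OO_X/I$ is a representative
$\Phi\in\OO_X$.

\begin{lemma}
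Every $G\in\RR$ has an extension $\Phi$ with $d_x\Phi\in W^2\Omega^1$.
\end{lemma}

{\bf Proof:}
Start with an extension $\Phi$ which does not depend on $y$. By the
definition of $\RR$ there are $b_i\in\OO_X$ with
$d_x\Phi\equiv\sum b_i\,d_xp_i$ modulo $I\Omega^1$. After subtracting
$\sum b_ip_i$ we have $\omega=d_x\Phi\in W^1\Omega^1$. The form $\omega$ is
closed, so $D\omega_1=0$ by (4.1). Lemma 3.1 a) gives $\Psi$ of level 2
with $D\Psi=\omega_1$. Then $\Phi-\Psi$ has the required property.
\hfill$\qed$

\bigskip
From now on obstructions appear. They can be kept inside the following
ideals. For $0\leq j<n$ put
\begin{equation}
\NN_j=\sum_\Delta\Delta\cdot W^{\,j+2-\ell(\Delta)},
\end{equation}
where $\Delta$ runs through the minors of $\widehat H$ of size $n-j$ and
$\ell(\Delta)$ is the level of $\Delta$. Put $\NN_n=W^{n+2}$ and
$\NN=\NN_0+...+\NN_n$.

\begin{proposition}
Every $G\in\RR$ has an extension $\Phi$ with $d_x\Phi\in\NN\,\Omega^1$.
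\end{proposition}

{\bf Proof:}
We show by induction on $j=0,...,n$ that there is an extension with
\begin{equation}
d_x\Phi=\theta+\omega,\qquad
\theta\in(\NN_0+...+\NN_{j-1})\,\Omega^1,\qquad
\omega\in W^{j+2}\Omega^1 .
\end{equation}
The case $j=0$ is Lemma 4.1, with $\theta=0$. The case $j=n$ is the claim.

Suppose that (4.4) holds for some $j<n$. If $j\geq1$ then
$\theta\in\aaa_{n-j+1}\Omega^1$. So in any case, by (4.2),
\[
d_x\omega=-d_x\theta\in\aaa_{n-j}\Omega^2 .
\]
By (4.1) the component of level $j+1$ of $d_x\omega$ is $D\omega_{j+2}$. It
also lies in $\aaa_{n-j}\Omega^2$. Lemma 3.1 b) with $r=n-j$ and $k=j+2$
gives
\[
\omega_{j+2}=D\Psi+\theta',
\]
where $\Psi$ has level $j+3$ and $\theta'\in\aaa_{n-j}\Omega^1$ has level
$j+2$. Then $\theta'\in\NN_j\Omega^1$, and
$\omega-d_x\Psi-\theta'\in W^{j+3}\Omega^1$ by (4.1). Hence $\Phi-\Psi$ is
an extension which satisfies (4.4) for $j+1$. \hfill$\qed$

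\section{Restriction to the Tjurina algebra}

We need a form of the theorem of Brian\c{c}on and Skoda \cite{BS} which is
valid on singular spaces. It goes back to Lipman and Teissier \cite{LT};
for the proof by vanishing theorems compare \cite{La}(9.6).

Let $(Y,0)$ be a smooth germ or a hypersurface germ with an isolated
singularity, of dimension $m\geq1$. Let $\omega_0$ be a generator of its
dualizing module and $\qq\subset\OO_Y$ an ideal with zero set $\{0\}$.
Choose a projective resolution $\rho:\widetilde Y\to Y$ which is an
isomorphism outside of $0$, such that $E=\rho^{-1}(0)_{red}$ is a normal
crossing divisor and $\qq\OO_{\widetilde Y}=\OO(-A)$ is invertible. We write
$K$ for the canonical sheaf of $\widetilde Y$ and omit $\rho^*$ from the
notation.

\begin{lemma}
If $g\in\OO_Y$ and $g\omega_0$ is a section of $K(-mA)$, then $g\in\qq$.
\end{lemma}

{\bf Proof:}
As $\dim E=m-1$, there are $q_1,...,q_m\in\qq$ which generate $\OO(-A)$
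near $E$. Their Koszul complex
\[
0\to K\to K(-A)^{\oplus m}\to...\to K(-(m-1)A)^{\oplus m}\to K(-mA)\to0
\]
is exact. The divisor $-A$ is $\rho$-nef, so $R^i\rho_*K(-kA)=0$ for $i>0$
and $k\geq0$ by the relative Kawamata--Viehweg vanishing theorem. Hence the
last map stays surjective under $\rho_*$, and
$\rho_*K(-mA)\subset\qq\cdot\rho_*K\subset\qq\cdot\omega_0$.
\hfill$\qed$

\bigskip
For $q\in\qq$ the form $dq$ is a section of
$\Omega^1_{\widetilde Y}(\log E)(-A)$. Therefore
\begin{equation}
dq_1\wedge...\wedge dq_k\wedge\eta\ \mbox{ is a section of }\ K(E-kA)
\end{equation}
for $q_1,...,q_k\in\qq$ and any holomorphic $(m-k)$-form $\eta$ on
$\widetilde Y$.

\medskip
Now suppose $n\geq2$. We take $Y=f^{-1}(0)$, embedded in $X$ by $y=0$ and
$t=0$, and
\[
m=n-1,\qquad \omega_0=\frac{dx_1\wedge...\wedge dx_n}{df},\qquad
\qq=J_f\OO_Y .
\]

\begin{lemma}
For $g\in\NN$ the form $g\omega_0$ is a section of $K(E-mA)$.
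\end{lemma}

{\bf Proof:}
For $1\leq r\leq n$ let $P_r\subset\OO_Y$ be the ideal generated by the
$r\times r$-minors of $\widehat H$ which use the row $0$, but not the
column $0$. After deleting the column $0$, the rows of $\widehat H$ are the
coefficients of $df,dp_1,...,dp_n$. So the product of such a minor with
$\omega_0$ is
\[
\pm\,dp_{i_1}\wedge...\wedge dp_{i_{r-1}}\wedge
dx_{k_1}\wedge...\wedge dx_{k_{n-r}}\big|_Y .
\]
By (5.1) it is a section of $K(E-(r-1)A)$. Thus it is sufficient to show
\begin{equation}
\NN\OO_Y\subset\sum_{r=1}^n\qq^{\,n-r}P_r .
\end{equation}

On $Y$ one has $z=0$, hence $W^k\OO_Y=\qq^k$. As $P_1=\qq$, this settles
$\NN_n$. Let $j<n$ and let $\Delta$ be a minor of size $r=n-j$. We have to
consider $\qq^{\,j+2-\ell(\Delta)}\Delta$.

\smallskip
i) $\ell(\Delta)=2$. The corner entry $2z$ vanishes. If $r=1$ then
$\Delta=0$. Otherwise expansion along the column $0$ gives
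$\Delta\in\qq P_{r-1}$, so $\qq^j\Delta\subset\qq^{\,n-(r-1)}P_{r-1}$.

\smallskip
ii) $\ell(\Delta)=1$. Then $\Delta\in P_r$ by the symmetry of $\widehat H$,
so $\qq^{j+1}\Delta\subset\qq^{\,n-r}P_r$.

\smallskip
iii) $\ell(\Delta)=0$. Fix $k\geq1$ and enlarge the submatrix of $\Delta$
by the row $0$ and the column $k$. Its determinant is $0$ if the column $k$
was already present. Otherwise it lies in $P_{r+1}\subset P_r$. Expansion
along the new column shows that it is congruent to $\pm p_k\Delta$ modulo
$P_r$. Hence $\qq\Delta\subset P_r$ and
$\qq^{j+2}\Delta\subset\qq^{\,n-r}P_r$. \hfill$\qed$

\begin{theorem}
For every isolated hypersurface singularity $f$ one has
\[
\RR(0)\subset\C+[f]\cdot Q_f .
\]
Consequently $[f]\cdot Q_f$ is the ideal which is generated by the
nilpotent elements of $\RR(0)$.
\end{theorem}

{\bf Proof:}
Let $G\in\RR$ with $G(0)=0$, let $\Phi$ be an extension as in Proposition
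4.2, and put $\phi(x)=\Phi(x,0,0)$. The images of $G$ and $\phi$ in
\[
Q_f/[f]Q_f=\OO/(f,J_f)=\OO_X/(I,y,t)
\]
coincide. We have to show $\phi\in(f,J_f)$.

If $n=1$ then $\phi'\in(f,J_f)=J_f$ and $\phi(0)=0$, so $\phi\in J_f$.

Let $n\geq2$. Let $v$ be the order of vanishing along a component of $E$,
and let $\sigma$ be a coordinate at a generic point of this component which
vanishes on it. The function $\phi$ vanishes on $E$, and
\[
\frac{\partial\phi}{\partial\sigma}
=\sum_i\frac{\partial\phi}{\partial x_i}\cdot
\frac{\partial x_i}{\partial\sigma}.
\]
Hence $v(\phi)\geq1+\min_iv(\partial\phi/\partial x_i)$. By Lemma 5.2 the
forms $(\partial\phi/\partial x_i)\,\omega_0$ are sections of $K(E-mA)$.
So $\phi\,\omega_0$ is a section of $K(-mA)$, and Lemma 5.1 gives
$\phi|_Y\in J_f\OO_Y$.

The second statement follows with (1.3). \hfill$\qed$

\section{Reconstruction of the hypersurface}

The theorem of Mather and Yau \cite{MY} says that two isolated hypersurface
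singularities in the same number of variables are contact equivalent if
their Tjurina algebras $\OO/(f,J_f)$ are isomorphic as $\C$-algebras.

\begin{theorem}
Let $f$ and $f'$ be degenerate isolated hypersurface singularities, and let
$\KK$ and $\KK'$ be the caustics of versal unfoldings of them. If
$(\KK,0)$ and $(\KK',0)$ are isomorphic as germs of reduced complex spaces,
then $f$ and $f'$ are stably contact equivalent.
\end{theorem}

{\bf Proof:}
We suppose that both germs have order $\geq3$. Proposition 2.1 gives an
isomorphism $\chi^*:Q_{f'}\to Q_f$ which maps $\RR'(0)$ onto $\RR(0)$. The
numbers of variables are the embedding dimensions of these algebras, so
they are equal. By Theorem 5.3, applied to $f$ and to $f'$,
\begin{equation}
\chi^*[f']\cdot Q_f=[f]\cdot Q_f .
\end{equation}
Hence the Tjurina algebras are isomorphic, and \cite{MY} applies.
\hfill$\qed$

\begin{example}
The isomorphism $Q_{f'}\cong Q_f$ alone would not be sufficient. For
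$g=x_1^3+x_2^7+x_1x_2^5$ the class $[g]$ spans the socle of $Q_g$. The germs
\[
f_c=g(x_1,x_2)+c\cdot g(x_3,x_4),\qquad c\in\C^*,
\]
all have the Jacobi algebra $Q_g\otimes Q_g$. Let $\varepsilon$ be the
evaluation at $0$ on $Q_g$, and let $\lambda$ be a linear form with
$\lambda[g]=1$. The linear form
$\varepsilon\otimes\lambda-c\,\lambda\otimes\varepsilon$ vanishes on the
ideal generated by $[f_c]$ and takes the value 1 on
$\partial f_c/\partial c$. So the family is nowhere tangent to a contact
orbit and meets infinitely many contact classes. By Theorem 6.1 the
caustics distinguish them.
\end{example}

\section{Right-left equivalence}

A germ $f$ is {\it semiquasihomogeneous} if there are positive weights
$w_1,...,w_n$ such that $f$ is the sum of a quasihomogeneous polynomial
$f_0$ of degree 1 with an isolated critical point and of terms of degree
$>1$. We keep the assumption $f\in\mm^3$.

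\begin{proposition}
Suppose that $f$ is semiquasihomogeneous or that $n\leq2$. Then every
element of $\RR(0)$ is a polynomial in $[f]$.
\end{proposition}

{\bf Proof:}
Let $G\in\RR$, and let $\Phi(x,y,t)$ be an extension. The image of $G$ in
$Q_f$ is the class of $\Phi(x,f(x),0)$. As $[f]$ is nilpotent, it is
sufficient to find an extension for which
\begin{equation}
g(x)=\Phi(x,f(x),0)-\Phi(0,f(x),0)
\end{equation}
lies in $J_f$. The case $n=1$ is contained in part b).

\smallskip
a) {\it The case $n=2$.} Choose $\Phi$ as in Proposition 4.2. The minors of
size 2 and level 2 are $2zH_{ij}-p_ip_j$, and $W^3\subset I^2$. This gives
\[
\NN\subset I^2+I\cdot(H_{11},H_{12},H_{22}).
\]
We use Lemma 5.1 with $Y=(\C^2,0)$, $\omega_0=dx_1\wedge dx_2$ and
$\qq=J_f$. Let $v$ be the order of vanishing along a component of $E$, and
put $a=\min v(p_i)$ and $b=\min v(H_{ij})$, with $t=0$. The chain rule
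shows $v(f)>a>b$. Let $\gamma(\sigma)$ be the image in $\C^2$ of a curve
which meets the component transversally at a generic point. Then
\[
g(\gamma(\sigma))=\int_0^\sigma\sum_i\frac{\partial\Phi}{\partial x_i}
\bigl(\gamma(\tau),f(\gamma(\sigma)),0\bigr)\,\gamma_i'(\tau)\,d\tau .
\]
On the path of integration $z$ and $p_i$ are $O(|\sigma|^a)$ and $H_{ij}$
is $O(|\sigma|^b)$. Hence $v(g)\geq a+b+1$. Each form $H_{ij}\omega_0$
equals $\pm dp_i\wedge dx_k$ for some $k$, so $b+v(\omega_0)\geq a-1$ by
(5.1). Together $v(g\omega_0)\geq2a$, and $g\in J_f$.

\smallskip
b) {\it The semiquasihomogeneous case.} For each $i$ the polynomial $f_0$
contains a monomial $x_i^ax_j$ with $a\geq2$, so $w_i<\frac12$. Put
$c=\sum(1-2w_i)$. All monomials of degree $>c$ lie in $J_f$, and a monomial
basis of $Q_{f_0}$ is a basis of $Q_f$ \cite{AGV}(chapter 12). In (1.1) we
take for the $m_i$ the nonconstant elements of such a basis, and zeros if
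$l$ is larger. We set
\[
\deg x_i=\deg dx_i=w_i,\qquad\deg y=1,\qquad
\deg t_i=\max(0,1-\deg m_i),
\]
with $\deg t_i=0$ if $m_i=0$. The {\it order} of a function or a form is
the lowest degree of its terms. It is not decreased by $d_x$. The functions
$z,p_i,H_{ij}$ have the orders
\begin{equation}
1,\qquad1-w_i,\qquad1-w_i-w_j .
\end{equation}

All monomials outside of $\mm^3$ have degree $<1$. So the proof of Lemma
1.1 applies to the part of degree 1 of $F-y$: the initial forms of
$z,p_i,H_{ij}$ can be completed by a subset $s$ of the variables $x,y,t$ to
a homogeneous coordinate system. Then $(z,p,H,s)$ is a coordinate system,
too, and the orders of its members are a permutation of the degrees of
$x,y,t$. The corresponding automorphism of $\OO_X$ maps each ideal of the
order filtration into itself, hence onto itself, as $\OO_X$ is noetherian.
This means that the order can also be computed in the coordinates
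$(z,p,H,s)$, with the degrees (7.2). For this grading $D$ is homogeneous of
degree 0. The minors of size $n$ have degree $\geq c$. So, if $U$ denotes
the module of 1--forms of order $>c$, then
\begin{equation}
\aaa_n\Omega^1\subset U .
\end{equation}

We claim that for every $k\geq2$ there is an extension with
$d_x\Phi\in W^k\Omega^1+U$. For $k=2$ this is Lemma 4.1. Suppose that it
holds for $k$. Expand $d_x\Phi$ in the coordinates $(z,p,H,s)$ and let
$\omega\in W^k\Omega^1$ be the sum of the terms of degree $\leq c$. Then
$d_x\omega$ has order $>c$. Its component of level $k-1$ is $D\omega_k$,
which has only terms of degree $\leq c$. Hence $D\omega_k=0$. Lemma 3.1 b)
with $r=n$ and (7.3) give $\Psi$ of level $k+1$ with
$\omega_k-D\Psi\in U$. Then $\Phi-\Psi$ proves the claim for $k+1$.

For large $k$ one has $W^k\Omega^1\subset U$. So there is an extension such
that $d_x\Phi$, and with it $\Phi(x,y,t)-\Phi(0,y,t)$, has order $>c$. As
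$f$ has order $1=\deg y$, the germ $g$ in (7.1) has order $>c$ and lies in
$J_f$. \hfill$\qed$

\bigskip
By a theorem of Scherk \cite{Sch}, two isolated hypersurface singularities
$f,f'$ in the same number of variables are right equivalent if there is an
isomorphism of algebras $Q_{f'}\to Q_f$ which maps $[f']$ to $[f]$.

\begin{theorem}
Let $f\in\mm^3$ be an isolated hypersurface singularity which is
semiquasihomogeneous or depends on at most two variables. Let $f'$ be any
degenerate isolated hypersurface singularity. Choose versal unfoldings of
$f$ and $f'$ with the same number of parameters.

Their caustics are isomorphic if and only if $f$ and $f'$ are stably
right-left equivalent.
\end{theorem}

{\bf Proof:}
Let $\varphi$ be an automorphism of $(\C,0)$ and $F$ as in (1.1). The germs
$\varphi'(f)\,m_i$ span $\mm/J_f$. So $\varphi\circ F$ is a versal
unfolding of $\varphi\circ f$. It has the same critical space and the same
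caustic as $F$. This proves one direction, for any $f$.

Now suppose that the caustics are isomorphic and that $f'$ has order
$\geq3$. By the Propositions 2.1 and 7.1, $\chi^*[f']=\varphi([f])$ for a
polynomial $\varphi$ with $\varphi(0)=0$. If $[f]=0$ we take
$\varphi=id$. If $[f]\neq0$ then $\varphi'(0)\neq0$, because otherwise
(6.1) would give $[f]\in[f]^2Q_f$, which is impossible for a nonzero
nilpotent element. In both cases $\varphi\circ f$ has the same Jacobi ideal
as $f$, and $\chi^*[f']=[\varphi\circ f]$. By Scherk's theorem $f'$ is
right equivalent to $\varphi\circ f$. \hfill$\qed$

\begin{example}
Consider the singularities of type $E_{18}$
\[
f_a=x_1^3+x_2^{10}+x_1x_2^7+a\,x_1x_2^8,\qquad a\in\C .
\]
In $Q_{f_a}$ the monomials $x_1x_2^7$ and $x_1x_2^8$ are linearly
independent, and
\[
-30\,[f_a]=x_1x_2^7+4a\,x_1x_2^8,\qquad
-30\,x_2[f_a]=x_1x_2^8,\qquad[f_a]^2=0 .
\]
So $\partial f_a/\partial a$ lies in the ideal generated by $[f_a]$, which
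has constant dimension 2, but it is not a polynomial in $[f_a]$. The family
lies in one contact class and meets infinitely many right-left classes.
Thus all $f_a$ have isomorphic discriminants, whereas by Theorem 7.2 their
caustics fall into infinitely many isomorphism classes.
\end{example}

\begin{remarks}
i) If $f$ is quasihomogeneous then $[f]=0$, and the proof of Theorem 7.2
gives stable right equivalence. In this case the caustic determines the
stable Lagrange map up to Lagrange equivalence.

\smallskip
ii) For any other $f$ this fails. By a theorem of K.~Saito \cite{Sa},
$[f]\neq0$ if $f$ is not right equivalent to a quasihomogeneous polynomial.
Then the germs $c\cdot f$, $c\in\C^*$, meet infinitely many right
equivalence classes, and they all have the same caustic.

\smallskip
iii) The hypothesis on $f$ enters Theorem 7.2 only through Proposition 7.1.
We have neither a proof of this proposition for all singularities nor a
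counterexample. Theorem 6.1 does not depend on it.
\end{remarks}

\begin{thebibliography}{PGW}

\bibitem[Ab]{Ab} S. Abeasis:
Gli ideali $GL(V)$-invarianti in $S(S^2V)$.
Rend. Mat. (6) {\bf 13} (1980), 235--262.

\bibitem[AGV]{AGV} V.I. Arnold, S.M. Gusein-Zade, A.N. Varchenko:
Singularities of differentiable maps, volume I. Birkh\"auser, Boston 1985.

\bibitem[BS]{BS} J. Brian\c{c}on, H. Skoda:
Sur la cl\^oture int\'egrale d'un id\'eal de germes de fonctions
holomorphes en un point de $\C^n$.
C. R. Acad. Sci. Paris S\'er. A {\bf 278} (1974), 949--951.

\bibitem[He]{He} C. Hertling:
Multiplication on the tangent bundle. Preprint, arXiv, 1999.

\bibitem[Is]{Is} G. Ishikawa:
Families of functions dominated by distributions of $C$-classes of
mappings. Ann. Inst. Fourier {\bf 33} (1983), 199--217.

\bibitem[Iz]{Iz} S. Izumiya:
Geometric interpretation of Lagrangian equivalence.
Canad. Math. Bull. {\bf 59} (2016), 806--812.

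\bibitem[Ko]{Ko} B. Kostant:
Lie algebra cohomology and the generalized Borel--Weil theorem.
Ann. of Math. {\bf 74} (1961), 329--387.

\bibitem[La]{La} R. Lazarsfeld:
Positivity in algebraic geometry II. Springer, Berlin 2004.

\bibitem[LT]{LT} J. Lipman, B. Teissier:
Pseudo-rational local rings and a theorem of Brian\c{c}on--Skoda about
integral closures of ideals. Michigan Math. J. {\bf 28} (1981), 97--116.

\bibitem[MY]{MY} J.N. Mather, S.S.-T. Yau:
Classification of isolated hypersurface singularities by their moduli
algebras. Invent. Math. {\bf 69} (1982), 243--251.

\bibitem[Mo]{Mo} D. Mond:
Deformations which preserve the non-immersive locus of a map-germ.
Math. Scand. {\bf 66} (1990), 21--32.

\bibitem[PGW]{PGW} A. du Plessis, T. Gaffney, L.C. Wilson:
Map-germs determined by their discriminants. In: Stratifications,
singularities and differential equations I, Travaux en Cours {\bf 54},
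Hermann, Paris 1997, 1--40.

\bibitem[Sa]{Sa} K. Saito:
Quasihomogene isolierte Singularit\"aten von Hyperfl\"achen.
Invent. Math. {\bf 14} (1971), 123--142.

\bibitem[Sch]{Sch} J. Scherk:
\`A propos d'un th\'eor\`eme de Mather et Yau.
C. R. Acad. Sci. Paris S\'er. I {\bf 296} (1983), 513--515.

\bibitem[Wi]{Wi} K. Wirthm\"uller:
Singularities determined by their discriminant.
Math. Ann. {\bf 252} (1980), 237--245.

\end{thebibliography}

\end{document}
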